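\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ks}{\mathfrak{ks}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\AI}{A_\infty}
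\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Floer volume forms and primitive forms]{Floer volume forms, residue pairings and primitive forms in mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the ratio of the Floer volume class and the classical volume class of a Lagrangian by a function $c$ on its Maurer--Cartan space. For every compact toric manifold and every bulk deformation, we prove that the Kodaira--Spencer map takes the Poincar\'e pairing to the residue pairing of the volume form $c\,dy/y$. This was known for Morse potentials. We then prove that $c\,dy/y$ is the leading term of a formal primitive form of the Floer potential, whose Frobenius manifold is big quantum cohomology.

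We also compare the closed and open pairings on an arbitrary closed symplectic manifold, for a reference Lagrangian whose potential has an isolated critical point. This part rests on the Cardy relation for the cyclic Fukaya category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Landau--Ginzburg mirror of a symplectic manifold $M$ can be built from the Floer theory of a reference Lagrangian $\LL$. Counting holomorphic discs gives a potential $W$ on the Maurer--Cartan space of $\LL$. In the closed sector, the Kodaira--Spencer map $\ks$ goes from quantum cohomology to the Jacobian ring of $W$ \cite{FOOO3}. In the open sector, the localized mirror functor $\cF^\LL$ goes from the Fukaya category to matrix factorizations of $W$ \cite{CHL}.

All four objects carry pairings. On the $A$-side they come from Poincar\'e duality on $M$ and on Lagrangians. On the $B$-side they are the residue pairing and the Kapustin--Li pairing, and these depend on a volume form. The problem is to find the volume form for which the two sides agree.

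Let us recall what is known. For a compact toric manifold with Morse potential, Fukaya--Oh--Ohta--Ono \cite{FOOO3} computed the Poincar\'e pairing in terms of a Floer theoretic invariant $Z$. Cho--Lee--Shin \cite{CLS} rewrote this as the residue pairing multiplied by $c_\LL^2$, where $c_\LL=vol^{Floer}/vol$ compares the quantum product of the odd generators of $HF(\LL,\LL)$ with the classical volume class. They proved the same formula for $\PP^1_{3,3,3}$, and Lee \cite{Lee} extended it to $\PP^1_{2,4,4}$ and $\PP^1_{2,3,6}$. Two questions are left open in \cite{CLS}: whether the formula holds for toric manifolds with non-Morse potential, and whether $c_\LL$ is related to a primitive form of Saito \cite{Sa1}. The existence of primitive forms for the Floer potential is also raised in \cite[\S1.1]{FOOO3}.

We answer both questions. At a degenerate critical point the ratio $vol^{Floer}/vol$ has to be taken along the whole Maurer--Cartan family. This gives an element $c$ of the Jacobian ring, which we call the \emph{Floer volume function} (Definition \ref{def:c}). Consider the diagram
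\begin{equation}\label{diagram}
\xymatrix{
QH^*_\fb(M)\otimes QH^*_\fb(M) \ar[rr]^-{\langle\,,\,\rangle_{PD}} \ar[d]_{c\,\ks\,\otimes\, c\,\ks} && \Lambda \ar@{=}[d]\\
\Jac(W_\fb)\frac{dy}{y}\otimes \Jac(W_\fb)\frac{dy}{y} \ar[rr]^-{\langle\,,\,\rangle_{res}} && \Lambda }
\end{equation}
where $W_\fb$ is the bulk-deformed potential of a toric manifold, $\frac{dy}{y}=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}$, and $\Lambda$ is the Novikov field.

\begin{theorem}\label{thm:A}
Let $M$ be a compact toric manifold of complex dimension $n$, and let $\fb\in H^*(M;\Lambda_0)$ be any bulk class. Then $c$ is a unit of $\Jac(W_\fb)$ and \eqref{diagram} commutes:
\[
\langle v,w\rangle_{PD}=\Res\big(c^2\,\ks(v)\,\ks(w)\big).
\]
If $n=2$, or if $M$ is nef and $\fb$ has degree two, then $c=1$.
\end{theorem}

There is no hypothesis on the critical points of $W_\fb$. We prove this in Section \ref{sec:toric}, for the whole formal family $\fb+t$ with $t\in H^*(M)$. The family version leads to the following result, proved in Section \ref{sec:prim}.

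\begin{theorem}\label{thm:B}
Let $M$ and $\fb$ be as in Theorem \ref{thm:A}. There is a unique isomorphism $\Phi$ from the big quantum $D$-module of $M$ at $\fb$ to the formal Brieskorn lattice of the family $W_{\fb+t}$ such that
\begin{enumerate}
\item $\Phi$ takes the quantum connection to the Gauss--Manin connection, and the Poincar\'e pairing to the higher residue pairing;
\item $\Phi(v)\equiv \ks_t(v)\,c\,\frac{dy}{y}$ modulo $z$.
\end{enumerate}
The section $\zeta=\Phi(1)$ is a primitive form with leading term $c\,\frac{dy}{y}$. Its Frobenius manifold is the big quantum cohomology of $M$, and the bulk parameters $t$ are its flat coordinates.
\end{theorem}

Mirror theorems of this type are known for combinatorially defined unfoldings, by Iritani \cite{Ir1,Ir2} and Coates--Corti--Iritani--Tseng \cite{CCIT}. Potentials which count discs through point constraints were treated by Gross \cite{Gr} for $\PP^2$ and by Hong--Lin--Zhao \cite{HLZ} for toric Fano surfaces. The nef case of Theorem \ref{thm:A} can also be approached through \cite{Ir1} and \cite{CLLT}. Theorem \ref{thm:B} concerns the Floer potential itself, and it identifies the leading term of the primitive form in Floer theory. Its proof uses no mirror theorem of Givental type. It uses a rigidity property of connections with normal spectral cover (Theorem \ref{thm:rigid}).

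Next we leave the toric setting. Let $M$ be a closed symplectic manifold of dimension $2N$. We assume that its Fukaya category $\cC$ is cyclic and strictly unital, with mutually dual maps $CO$ and $OC$ which satisfy the Cardy relation. The precise form is Assumption \ref{ass}. These structures are constructed for every closed symplectic manifold in the preprint of Abouzaid--Fukaya--Oh--Ohta--Ono \cite{AFOOO}. Theorems \ref{thm:A} and \ref{thm:B} do not depend on it.

\begin{theorem}\label{thm:C}
Suppose that Assumption \ref{ass} holds. Let $\LL$ be a reference Lagrangian (Definition \ref{def:ref}), so that its potential $W\in\Lambda[[x_1,\dots,x_n]]$ has an isolated critical point. Then $c$ is a unit of $\Jac(W)$, and there is an idempotent $\mathbf e\in QH^*_\fb(M)$ such that $\ks$ restricts to a ring isomorphism $\mathbf e*QH^*_\fb(M)\to\Jac(W)$. Moreover the following hold, with signs which depend only on $n$ and $N$.
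\begin{enumerate}
\item (Closed pairings) For $v,w\in QH^*_\fb(M)$,
\[
\langle \mathbf e*v,w\rangle_{PD}=\pm\Res\big(c^2\,\ks(v)\,\ks(w)\big).
\]
\item (Multi-crescent Cardy identity) For any object $L$ of $\cC$ and $\alpha\in HF(L,L)$,
\[
c\cdot\ks(OC(\alpha))=\pm\,\tau(\cF^\LL(\alpha)),
\]
where $\tau$ is the boundary-bulk map of matrix factorizations.
\item (Open pairings) Let $\mathbf e_L\in HF(L,L)$ be the image of $\mathbf e$ under $CO$. Then
\[
\int_L m_2(\mathbf e_L,\alpha)=\pm\Res\big(c\cdot\tau(\cF^\LL(\alpha))\big).
\]
If $L$ is split-generated by $\LL$, then $\mathbf e_L$ is the unit.
\end{enumerate}
\end{theorem}

Part (2) was proved for toric fibers in \cite{CLS}. It is known that a smooth subcategory of the Fukaya category splits off a summand of quantum cohomology \cite{Ga,San}, and that $OC$ is an isometry for the Mukai pairing \cite{GPS,AFOOO}. What is new is the explicit volume form. The main observation is that the $B$-invariant of \cite{CLS}, taken with two independent copies of the Maurer--Cartan family, is the Casimir element of the residue pairing (Proposition \ref{prop:diag}). Theorem \ref{thm:C} is deduced from this in Section \ref{sec:ks}.

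Our results have two limits. The primitive form in Theorem \ref{thm:B} is a formal series in $t$ and $z$, and only its leading term is described in Floer theory. Also, we do not prove Assumption \ref{ass} for orbifolds, so the pairing formula for general $\PP^1_{a,b,c}$ remains conditional (Remark \ref{rem:orb}).

\section{Pairings in mirror symmetry}

We write $\Lambda_+\subset\Lambda_0\subset\Lambda$ for the maximal ideal, the Novikov ring and the Novikov field over $\C$. The field $\Lambda$ is complete and algebraically closed.

\subsection{$A$-model}
Let $QH=QH^*_\fb(M;\Lambda)$, with product $*$ and Poincar\'e pairing $\langle\,,\,\rangle_{PD}$. Let $\cC$ be the Fukaya category of finitely many weakly unobstructed Lagrangians with a common potential value, which we subtract from $m_0$. Signs follow \cite{FOOO1}. Thus the $\AI$-relations carry Koszul signs for the shifted degree $|a|'=|a|-1$, and
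\[
m_2(\be,a)=(-1)^{|a|}m_2(a,\be)=a .
\]

For Hochschild chains $\ba=a_0\otimes\dots\otimes a_k$ and $\ba'=a'_0\otimes\dots\otimes a'_l$, the Mukai pairing \cite{Shk,She} is
\begin{equation}\label{eq:muk}
\langle\ba,\ba'\rangle_{Muk}=\sum\str\Big(y\mapsto\pm\, m\big(\ba_{(3)},a_0,\ba_{(1)},m(\ba_{(2)},y,\ba'_{(3)},a'_0,\ba'_{(1)}),\ba'_{(2)}\big)\Big).
\end{equation}
The sum runs over the ways to cut $(a_1,\dots,a_k)$ and $(a_1',\dots,a_l')$ into three consecutive strings each.

\begin{assumption}\label{ass}\
\begin{enumerate}
\item[(A1)] $\cC$ is a $\Z/2$-graded, strictly unital, cyclic $\AI$-category over $\Lambda$ with finite dimensional morphism spaces. Its pairing $\langle\,,\,\rangle$ has parity $N$. We put $\int_L a=\langle\be_L,a\rangle$.
\item[(A2)] There are an even unital algebra homomorphism $CO:QH\to HH^*(\cC)$ and a linear map $OC:HH_*(\cC)\to QH$ which are dual to each other. That is, $\langle v,OC(\,\cdot\,)\rangle_{PD}$ is induced by $\ba\mapsto\pm\langle CO(v)(a_1,\dots,a_k),a_0\rangle$.
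\item[(A3)] (Cardy relation) For Hochschild cycles $\ba$ and $\ba'$,
\[
\langle OC(\ba),OC(\ba')\rangle_{PD}=\pm\langle\ba,\ba'\rangle_{Muk}.
\]
\end{enumerate}
\end{assumption}

We need these formulas only when all $a_i$ and $a'_j$ with $i,j\ge1$ are odd. Such entries have even shifted degree and contribute no signs. The sign in \eqref{eq:muk} is then $(-1)^{(|a'_0|+1)|y|}$, up to an overall sign. All overall signs depend only on $N$ and on the parities of $v,a_0,a_0'$.

The expression \eqref{eq:muk} vanishes if some $a_i$ or $a_j'$ with $i,j\ge1$ is a unit. So we may, and do, use normalized Hochschild chains and cochains.

\subsection{Landau--Ginzburg $B$-model}
Let $W\in\Lambda[[x_1,\dots,x_n]]$ have an isolated critical point at $0$, with $W(0)=0$. Put
\[
\Jac(W)=\frac{\Lambda[[x]]}{(\partial_1W,\dots,\partial_nW)},\qquad
\Res(f)=\Res\begin{bmatrix} f\,dx_1\wedge\dots\wedge dx_n\\ \partial_1W,\dots,\partial_nW\end{bmatrix}.
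\]
The pairing $\langle f\,dx,g\,dx\rangle_{res}=\Res(fg)$ is nondegenerate. Its Casimir element $\delta\in\Jac(W)\otimes\Jac(W)$ is characterized by
\begin{equation}\label{eq:cas}
\big(\Res(g\,\cdot\,)\otimes\mathrm{id}\big)(\delta)=g\qquad\text{for all }g\in\Jac(W).
\end{equation}

For a closed endomorphism $f$ of a matrix factorization $(P,Q)$ of $W$, the boundary-bulk map is
\[
\tau(f)=\str(f\,\partial_1Q\cdots\partial_nQ)\in\Jac(W).
\]
The Kapustin--Li trace is $\Res\tau(f)$, and $\ch(P)=\tau(\mathrm{id})$ is the Chern character.

Write $W(x')-W(x)=\sum_i(x_i'-x_i)W_i(x,x')$. The \emph{diagonal} factorization of $W(x')-W(x)$ is
\[
\Delta=\Lambda[[x,x']]\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_n),\qquad Q_\Delta=\sum_i\big((x'_i-x_i)\,\theta_i\wedge{}+W_i\,\iota_i\big),
\]
where $\iota_i$ is the contraction dual to $\theta_i$.

\begin{theorem}[{\cite[Theorem 3.2.3, Corollary 3.2.4 and \S4.1]{PV}}]\label{thm:PV}\
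\begin{enumerate}
\item $\ch(P)$ depends only on the homotopy type of $P$. Permuting the factors $\partial_iQ$ multiplies $\tau$ by the sign of the permutation.
\item $\ch(\Delta)=\pm\delta$ in $\Jac(W)\otimes\Jac(W)$, with a sign depending only on $n$.
\end{enumerate}
\end{theorem}

We also use the following form of Nakayama's lemma. The potential is allowed to be zero.

\begin{lemma}\label{lem:nak}
Let $f$ be a closed even morphism between finite rank matrix factorizations over a power series ring, whose potential lies in the maximal ideal. If $f$ is a quasi-isomorphism modulo the maximal ideal, then it is a homotopy equivalence.
\end{lemma}
\begin{proof}
Let $D$ be the differential of the cone, and let $h$ lift a contraction of its reduction. Then $u=Dh+hD$ is invertible and commutes with $D$. Hence $hu^{-1}$ contracts the cone.
\end{proof}

\section{Floer volume function}

In this section and the next two, Assumption \ref{ass} is in force, and $\pm$ denotes a sign which depends only on $n$ and $N$.

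\subsection{Reference Lagrangians}
As usual, $e^b=\sum_kb^{\otimes k}$, and superscripts on $m_k$ indicate insertions of Maurer--Cartan elements.

\begin{definition}\label{def:ref}
A \emph{reference Lagrangian} is an object $\LL$ of $\cC$, with endomorphism algebra $A$, together with an element $b=b(x)\in A^{odd}[[x_1,\dots,x_n]]$ satisfying $b(0)=0$ and
\begin{equation}\label{eq:mc}
m(e^b)=W(x)\,\be .
\end{equation}
Put $X_i=\partial_ib$. We require that
\begin{enumerate}
\item $W$ has an isolated critical point at $x=0$;
\item $HF(\LL,\LL)$ has dimension $2^n$ and is generated as an algebra by the classes of $X_1(0),\dots,X_n(0)$.
\end{enumerate}
\end{definition}

Condition (2) is the standing hypothesis of \cite[\S4]{CLS}. We do not require $b$ to be linear in $x$, nor $n=N$. Differentiating \eqref{eq:mc} gives
\begin{gather}
m_1^b(X_i)=\partial_iW\cdot\be,\label{eq:d1}\\
m_2^b(X_i,X_j)+m_2^b(X_j,X_i)+m_1^b(\partial_i\partial_jb)=\partial_i\partial_jW\cdot\be.\label{eq:d2}
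\end{gather}
So the classes $X_i(0)$ satisfy Clifford relations. By (2), the $2^n$ ordered monomials in them form a basis of $HF(\LL,\LL)$.

\begin{definition}\label{def:c}
Put
\[
\omega=m_2^b\big(X_n,m_2^b(X_{n-1},\dots,m_2^b(X_2,X_1)\dots)\big).
\]
The \emph{Floer volume function} is the class in $\Jac(W)$ of
\[
c(x)=(-1)^{n+1}\int_\LL\omega .
\]
\end{definition}

Its value $c(0)$ is the constant $c_\LL$ of \cite{CLS}.

\subsection{Kodaira--Spencer map}
The next lemma is proved for torus fibers and Seidel Lagrangians by Cho--Lee \cite{CL}. See also Smith \cite{Sm} for the structure of such algebras.

\begin{lemma}\label{lem:koszul}
The map $f\mapsto f\,\be$ induces an isomorphism $\Jac(W)\cong H(A[[x]],m_1^b)$. Moreover $m_1^b(\omega)\equiv0$ modulo the Jacobian ideal.
\end{lemma}
\begin{proof}
Let $\lambda_i=m_2^b(X_i,\cdot)$. The $\AI$-relation and \eqref{eq:d1} give
\[
m_1^b\lambda_i+\lambda_im_1^b=-\partial_iW .
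\]
Since $m_1^b(\be)=0$, the assignment
\[
\theta_{i_1}\wedge\dots\wedge\theta_{i_k}\mapsto\lambda_{i_1}\cdots\lambda_{i_k}(\be)\qquad(i_1>\dots>i_k)
\]
is a chain map from the Koszul complex with differential $-\sum_i\partial_iW\,\iota_i$. This gives the second claim, because $\omega=-\lambda_n\cdots\lambda_1(\be)$.

At $x=0$ the map sends a basis to the ordered monomials, up to signs. By Lemma \ref{lem:nak} it is a homotopy equivalence. The $\partial_iW$ form a regular sequence, so the Koszul complex has cohomology $\Jac(W)$.
\end{proof}

Let $\varphi$ be a normalized Hochschild cochain. It vanishes when $m(e^b)=W\be$ is one of its inputs. Hence $\varphi\mapsto\varphi(e^b)\in A[[x]]$ takes the Hochschild differential to $m_1^b$, and the cup product of even cochains to $m_2^b$. By Lemma \ref{lem:koszul}, the formula
\[
[CO(v)(e^b)]=\ks(v)\cdot[\be]
\]
defines a unital ring homomorphism $\ks:QH\to\Jac(W)$. It vanishes on odd classes. We do not need $CO(v)(e^b)$ to be a multiple of the unit at the chain level.

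Finally, the localized mirror functor \cite{CHL} sends an object $L$ to the factorization $(\Hom_\cC(L,\LL)[[x]],\,Q=-m_1^{0,b})$ of $W$. It sends $\alpha\in HF(L,L)$ to $\cF^\LL(\alpha)=m_2^{0,0,b}(\alpha,\cdot)$.

\section{$B$-invariant of the diagonal}

Write $b',X_i',\omega'$ for $b,X_i,\omega$ in a second set of variables $x'$. The module
\[
P=A[[x,x']],\qquad D=m_1^{b,b'}
\]
is a matrix factorization of $W(x')-W(x)$. We reduce its coefficients to $\Jac(W)\otimes\Jac(W)$. For a cocycle $a$ of $m_1^b$ and a cocycle $a'$ of $m_1^{b'}$ over these quotients, put
\[
\ell_a(y)=m_2^{b,b,b'}(a,y),\qquad r_{a'}(y)=(-1)^{(|a'|+1)|y|}\,m_2^{b,b',b'}(y,a').
\]
Both operators supercommute with $D$. Note that $\ell_{X_i}=\partial_{x_i}D$ and $r_{X_i'}=\partial_{x_i'}D$. The following lemma is the reduction of multi-crescents to bi-crescents in \cite[\S5]{CLS}, applied on both sides.

\begin{lemma}\label{lem:cres}
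Modulo the Jacobian ideals, there are homotopies
\[
\ell_\omega\simeq\pm\,\partial_{x_n}D\cdots\partial_{x_1}D,\qquad
r_{\omega'}\simeq\pm\,\partial_{x'_1}D\cdots\partial_{x'_n}D .
\]
The second also holds on $\Hom_\cC(L,\LL)[[x']]$ with $D=m_1^{0,b'}$, for any object $L$.
\end{lemma}
\begin{proof}
We omit superscripts. Let $a_1,a_2$ be cocycles, and consider the $\AI$-relations with inputs $(a_1,a_2,y)$ and $(y,a_1,a_2)$. The curvature terms vanish by strict unitality. With
\[
h(y)=m_3(a_1,a_2,y),\qquad h'(y)=(-1)^{(|a_1|+|a_2|)|y|}m_3(y,a_1,a_2),
\]
the two relations read
\begin{align*}
\ell_{m_2(a_1,a_2)}&=(-1)^{|a_1|}\ell_{a_1}\ell_{a_2}-[D,h],\\
r_{m_2(a_1,a_2)}&=(-1)^{|a_1|(|a_2|+1)}r_{a_2}r_{a_1}+[D,h'].
\end{align*}
By \eqref{eq:d1}, the $X_i$ and their iterated products are cocycles modulo the Jacobian ideal. The lemma follows by induction on the number of factors.
\end{proof}

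\begin{prop}\label{prop:diag}
We have $\str(\ell_\omega\,r_{\omega'})=\pm\delta$ in $\Jac(W)\otimes\Jac(W)$.
\end{prop}
\begin{proof}
The supertrace vanishes on supercommutators. So Lemma \ref{lem:cres} and Theorem \ref{thm:PV}(1) give $\str(\ell_\omega r_{\omega'})=\pm\ch(P)$. By Theorem \ref{thm:PV}(2) it suffices to show that $P$ is homotopy equivalent to $\Delta$ over $\Lambda[[x,x']]$.

We first construct a closed even morphism $f:\Delta\to P$ with $f(1)=\be$, by the usual Koszul lifting argument (cf.\ \cite{Dy}). Grade $\Hom(\Delta,P)$ by the exterior degree $k$ of the source. Its differential is $d=d_{-1}+d_0+d_1$, where $d_j$ changes $k$ by $j$. The part $d_{-1}$ is the Koszul differential of the regular sequence $x_i'-x_i$ on $P$. It is therefore exact in degrees $k\ge1$, and its image in degree $0$ is $\sum_i(x_i'-x_i)P$.

Define $f_0$ by $f_0(1)=\be$. Suppose that $d(f_0+\dots+f_k)$ has no component in degrees less than $k$, and let $\rho$ be its component in degree $k$. If $k=0$, then $\rho(1)=D\be=b'-b$, which lies in $\sum_i(x_i'-x_i)P$. If $k\ge1$, then $d^2=0$ gives $d_{-1}\rho=0$. In both cases $\rho=-d_{-1}f_{k+1}$ for some $f_{k+1}$, and we continue. For $k=n$ this means $\rho=0$, so $f=f_0+\dots+f_n$ is closed.

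Now set $x=x'=0$. Then $Q_\Delta$ vanishes, and $f$ induces a linear map
\[
\bar f:\textstyle\bigwedge(\theta_1,\dots,\theta_n)\to HF(\LL,\LL)
\]
whose image contains $\be$. Differentiating $Df=fQ_\Delta$ in $x_i$ shows that $\bar f$ intertwines $\partial_{x_i}Q_\Delta$ with $\partial_{x_i}D=m_2(X_i,\cdot)$. So the image of $\bar f$ is stable under left multiplication by all $X_i(0)$, and $\bar f$ is surjective. Both sides have dimension $2^n$, so $\bar f$ is bijective. Lemma \ref{lem:nak} completes the proof.
\end{proof}

\section{Kodaira--Spencer map and pairings}\label{sec:ks}

We prove Theorem \ref{thm:C}. Consider the Hochschild chain
\[
\gamma=\sum_{k\ge0}\omega\otimes b^{\otimes k}
\]
with coefficients in $\Jac(W)$. The sum is finite because $b(0)=0$ and $\Jac(W)$ is Artinian. Its boundary is
\[
m_1^b(\omega)\otimes e^b\ \pm\ \omega\otimes e^b\otimes m(e^b)\otimes e^b .
\]
The first term vanishes by Lemma \ref{lem:koszul}, and the second vanishes in the normalized complex. So $\gamma$ defines an element of $HH_*(\cC)\otimes\Jac(W)$.

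\begin{lemma}\label{lem:oc}
For $v\in QH$ we have $\langle v,OC(\gamma)\rangle_{PD}=\pm\,c\cdot\ks(v)$.
\end{lemma}
\begin{proof}
By (A2), the left side is $\langle CO(v)(e^b),\omega\rangle$ up to sign. Write $CO(v)(e^b)=\ks(v)\be+m_1^b(\eta)$. By cyclic symmetry, $\langle m_1^b\eta,\omega\rangle$ equals $\langle\eta,m_1^b\omega\rangle$ up to sign, and this is zero in $\Jac(W)$. For odd $v$ both sides vanish. For even $v$ we are left with $\pm\ks(v)\int_\LL\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\{v_a\}$ and $\{v^a\}$ be dual bases of the even part of $QH$, and put $\kappa=\sum_a\ks(v_a)\otimes\ks(v^a)$. Let $\gamma'$ be $\gamma$ in the variables $x'$. Lemma \ref{lem:oc} gives
\[
\langle OC(\gamma),OC(\gamma')\rangle_{PD}=(c\otimes c)\,\kappa .
\]
On the other hand, summing \eqref{eq:muk} over all insertions of $b$ and $b'$ gives $\langle\gamma,\gamma'\rangle_{Muk}=\pm\str(\ell_\omega r_{\omega'})$. By (A3) and Proposition \ref{prop:diag},
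\begin{equation}\label{eq:key}
(c\otimes c)\,\kappa=\epsilon\,\delta,
\end{equation}
where $\epsilon$ is a sign depending only on $n$ and $N$. By \eqref{eq:cas}, every element of $\Jac(W)$ is a contraction of $\delta$, and hence a multiple of $c$. So $c$ is a unit. In particular $n\equiv N$ modulo $2$.

Define $s:\Jac(W)\to QH$ by
\[
\langle s(g),v\rangle_{PD}=\epsilon\Res\big(c^2g\,\ks(v)\big)\qquad\text{for all }v .
\]
Then \eqref{eq:key} and \eqref{eq:cas} give
\[
\ks(s(g))=\epsilon\big(\Res(c^2g\,\cdot\,)\otimes\mathrm{id}\big)(\kappa)
=c^{-1}\big(\Res(cg\,\cdot\,)\otimes\mathrm{id}\big)(\delta)=g .
\]
Since $\ks$ is a ring homomorphism and $QH$ is a Frobenius algebra, we also have $s(g)*v=s(g\,\ks(v))$. Put $\mathbf e=s(1)$. Then $\mathbf e*v=s(\ks(v))$, and so $\mathbf e*\mathbf e=\mathbf e$. It follows that $s$ is inverse to the restriction of $\ks$ to $\mathbf e*QH$. Part (1) is now the definition of $s$.

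In (2) and (3) both sides vanish unless $|\alpha|\equiv n$, which we assume. Apply (A3) to $\gamma$ and the length zero cycle $\alpha$. By Lemmas \ref{lem:oc} and \ref{lem:cres},
\[
c\cdot\ks(OC(\alpha))=\pm\langle\alpha,\gamma\rangle_{Muk}=\pm\str\big(\cF^\LL(\alpha)\,r_\omega\big)=\pm\,\tau(\cF^\LL(\alpha)).
\]
This is (2). Combining (A2), (1) and (2), we obtain
\begin{align*}
\int_Lm_2(\mathbf e_L,\alpha)&=\pm\langle\mathbf e,OC(\alpha)\rangle_{PD}\\
&=\pm\Res\big(c^2\,\ks(OC(\alpha))\big)=\pm\Res\big(c\,\tau(\cF^\LL(\alpha))\big).
\end{align*}
Finally, $CO(1-\mathbf e)$ acts as an idempotent natural endomorphism on twisted complexes. It vanishes on $\LL$ because $\ks(1-\mathbf e)=0$. It is therefore nilpotent, hence zero, on iterated cones of copies of $\LL$ and on their summands.
\end{proof}

\begin{remark}
By (1), a change of the coordinates $x$ multiplies $c^2$ by the square of a Jacobian determinant. Any unit of $\Lambda[[x]]$ occurs as such a determinant. So a scalar conformal factor cannot work in all coordinates when the critical point is degenerate.
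\end{remark}

\begin{remark}
In the introduction of \cite{CLS}, the comparison of open pairings is stated with the factor $c_\LL^2$. With the Kapustin--Li trace normalized as $\Res\tau$, the exponent is one, as in (3). This can be checked by rescaling $x_1$: the quantities $c$ and $\tau$ scale in the same way, and $\Res$ scales by the inverse square.
\end{remark}

\section{Toric manifolds with non-Morse singularities}\label{sec:toric}

From now on $M$ is a compact toric manifold of complex dimension $n$, and Assumption \ref{ass} is not used.

\subsection{Floer theory of torus fibers}
Choose $T^n$-invariant cycles $\ff_0=[M],\ff_1,\dots,\ff_{\mu-1}$ which form a basis of $H^*(M)$, and write $\fb=\sum\fb_a\ff_a$ with $\fb_a\in\Lambda_0$. The Euler vector at $\fb$ is
\[
E=c_1(M)+\sum_a\big(1-\tfrac12\deg\ff_a\big)\fb_a\ff_a .
\]
A critical point $p$ of $W_\fb$ consists of a torus fiber $L(u)$ and a class $\xi=\xi_0+\xi_+\in H^1(L(u);\Lambda_0)$. Here $\xi_0\in H^1(L(u);\C)$ is treated as a local system, and $\xi_+$ has coefficients in $\Lambda_+$. Near $p$ we use the coordinates $x$ given by $\xi+\sum x_i\mathsf e_i$, for the standard basis $\mathsf e_i$ of $H^1(L(u);\Z)$. Thus $dx=\frac{dy}{y}$.

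We use the following results of Fukaya--Oh--Ohta--Ono, valid for every $\fb$.

\begin{theorem}[{\cite[\S10]{FOOO2}, \cite[Theorem 1.1.1, \S1.3, \S3.2, \S\S3.5--3.7]{FOOO3}}]\label{thm:fooo}\
\begin{enumerate}
\item The map $\ks:\ff_a\mapsto[\partial W_\fb/\partial\fb_a]$ is a ring isomorphism $QH^*_\fb(M;\Lambda)\to\Jac(W_\fb)$, and $\ks(E)=[W_\fb]$. The target is the product of the local Jacobian rings at the finitely many critical points.
\item There is a cyclic unital filtered $\AI$-structure on $H^*(L(u);\Lambda_0)$, deforming the cup product. It receives a unital filtered $\AI$-isomorphism $\mathfrak f\equiv\mathrm{id}\pmod{\Lambda_+}$ from the $T^n$-equivariant structure which defines $W_\fb$.
\item At a critical point $p$, the cyclic structure makes Floer cohomology into a Frobenius algebra of dimension $2^n$. Let $Z(p)$ be its $Z$-invariant. If $W_\fb$ is Morse, then the idempotent $\be_p$ satisfies $\langle\be_p,\be_p\rangle_{PD}=1/Z(p)$.
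\item Consider the Clifford algebra with anticommuting generators $Y_i$ and $Y_i^2=d_i\neq0$. If its trace is the coefficient of $Y_1\cdots Y_n$, then $Z=2^nd_1\cdots d_n$.
\item Suppose that $n=2$, or that $M$ is nef and $\deg\fb=2$. If $W_\fb$ is Morse, then $Z(p)=\det\Hess_xW_\fb(p)$.
\end{enumerate}
\end{theorem}

The $Z$-invariant of a Frobenius algebra is a contraction of two cubic forms $\langle e_Ie_J,e_K\rangle$ with four copies of the inverse metric (see \cite[\S8.1]{CLS}). So multiplying the trace by $\lambda$ multiplies $Z$ by $\lambda^{-2}$.

Now replace $\fb$ by $\fb+t$, where $t=\sum t_a\ff_a$. The bulk class enters the $\AI$-operations and $\mathfrak f$ only through insertions at interior marked points. Their structure constants, like those of the quantum product $*_t$, are therefore power series in $t$ with coefficients in $\Lambda_0$. For each critical point $p$ of $W_\fb$, let $W_p(t,x)$ be the expansion of $W_{\fb+t}$ at $p$, and put
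\[
b_p(t,x)=\sum_{k\ge0}\mathfrak f_k\Big(\big(\xi_++\textstyle\sum_i x_i\mathsf e_i\big)^{\otimes k}\Big).
\]
This solves the Maurer--Cartan equation $m(e^{b_p})=W_p\,\be$ in the cyclic algebra. The formula of Definition \ref{def:c}, with $X_i=\partial_{x_i}b_p$, defines $c_p(t,x)$.

Both $W_p$ and $c_p$ lie in $\Lambda_0[[t,x]]$, so they converge when $t$ and $x$ have entries in $\Lambda_+$. Modulo $\Lambda_+$ we have $X_i\equiv\mathsf e_i$, and $m_2$ is the signed cup product. Hence $c_p\equiv1$ modulo $\Lambda_+$. Put
\[
\cO=\Lambda[[t]],\qquad J_p=\frac{\Lambda[[t,x]]}{(\partial_{x_1}W_p,\dots,\partial_{x_n}W_p)},\qquad J=\prod_pJ_p .
\]
We regard $W=(W_p)$ and $c=(c_p)$ as elements of $J$. Then $c$ is a unit, and its restriction to $t=0$ is the Floer volume function of Theorem \ref{thm:A}.

The algebra $J$ is a relative complete intersection with fiber $\Jac(W_\fb)$, so it is free of rank $\mu$ over $\cO$. Let $\Res:J\to\cO$ be the sum of the relative residues in the variables $x$. It commutes with base change and satisfies \cite{SS}
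\begin{equation}\label{eq:trace}
\Res(f\cdot\det\Hess_xW)=\tr_{J/\cO}(f).
\end{equation}

\subsection{Nondegenerate critical points}
We recall the computation of \cite[\S8.2]{CLS}, in the presence of bulk.

\begin{lemma}\label{lem:cliff}
Let $q=(t,x)$ have entries in $\Lambda_+$, and suppose that $x$ is a nondegenerate critical point of $W_p(t,\cdot)$. Then $c_p(q)^2Z(q)=\det\Hess_xW_p(q)$.
\end{lemma}
\begin{proof}
The classes $X_i(q)$ generate Floer cohomology, since they reduce to the $\mathsf e_i$. By \eqref{eq:d2}, Floer cohomology is the Clifford algebra of the Hessian. Diagonalize the Hessian by a matrix of determinant one. This gives generators $Y_i$ as in Theorem \ref{thm:fooo}(4), with $2^nd_1\cdots d_n=\det\Hess_xW_p(q)$.

The trace $\int_{L(u)}$ vanishes on supercommutators. For $i\notin I$ we have $[Y_i,Y_iY_I]=2d_iY_I$, so the trace vanishes on all monomials $Y_I$ other than the top one. Up to sign, $\omega$ equals $Y_1\cdots Y_n$ plus lower monomials. So the trace is $c_p(q)$ times the trace in Theorem \ref{thm:fooo}(4), up to sign. The claim follows from the scaling of $Z$.
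\end{proof}

\subsection{Passing to degenerate critical points}
The next lemma allows us to test identities in $J$, which record the nilpotent structure of $\Jac(W_\fb)$, at individual points.

\begin{lemma}\label{lem:dense}
Each $J_p$ is a formal power series ring over $\Lambda$. If a convergent series $G(t,x)$ vanishes at all sufficiently small solutions of $\partial_xW_p(t,x)=0$, then $G=0$ in $J_p$. Both statements remain true if we set $t_a=0$ for all $a$ with $\deg\ff_a\ne2$.
\end{lemma}
\begin{proof}
The classes $\ff_a$ of degree two generate the classical cohomology ring. The quantum product reduces to the classical one modulo $\Lambda_+$, so they also generate $QH^*_\fb(M)$. By Theorem \ref{thm:fooo}(1), the functions
\[
\partial_{t_a}W_p(0,x)-\partial_{t_a}W_p(0,0)\quad(\deg\ff_a=2),\qquad\partial_{x_j}W_p(0,x)
\]
generate the maximal ideal of $\Lambda[[x]]$. Hence the matrix $(\partial_{t_a}\partial_{x_i}W_p,\ \partial_{x_j}\partial_{x_i}W_p)$ has rank $n$ at the origin, already when $a$ is restricted to degree two.

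By the implicit function theorem over the complete field $\Lambda$, the equations $\partial_xW_p=0$ are solved by convergent series $t(s),x(s)$ in free parameters $s$, and $J_p=\Lambda[[s]]$. The convergent series $G(t(s),x(s))$ vanishes for all small $s$, so it is zero.
\end{proof}

\begin{theorem}\label{thm:family}
The map $\ks_t:(H^*(M)\otimes\cO,*_t)\to J$, $\ff_a\mapsto\partial_{t_a}W$, is an isomorphism of $\cO$-algebras. It sends the Euler vector at $\fb+t$ to $W$, and
\begin{equation}\label{eq:family}
\int_Mv=\Res\big(c^2\,\ks_t(v)\big)\qquad\text{for all }v\in H^*(M)\otimes\cO .
\end{equation}
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:fooo}(1) to $\fb+t$ for small $t$. It shows that the convergent series
\[
\ks_t(\ff_a)\ks_t(\ff_{a'})-\ks_t(\ff_a*_t\ff_{a'}),\qquad\ks_t(E)-W
\]
vanish at all small critical points. They vanish in $J$ by Lemma \ref{lem:dense}. The map $\ks_t$ is bijective because it is a map of free modules which is bijective at $t=0$.

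Let $\disc(t)$ be the determinant of the trace form of $*_t$ in the basis $\{\ff_a\}$. It is a convergent series. It is nonzero, since $J$ is reduced and free over $\cO$, and the characteristic is zero. Put $\chi=\sum_a\ff_a*_t\ff^a$, where $\{\ff^a\}$ is the Poincar\'e dual basis. Then
\begin{equation}\label{eq:euler}
\int_M\chi*_tv=\tr(v*_t),
\end{equation}
so $\chi$ is invertible over the fraction field of $\cO$.

Let $t$ be small with $\disc(t)\neq0$. Then quantum cohomology at $\fb+t$ is semisimple, so $W_{\fb+t}$ is Morse. In this case $\chi=\sum_q\be_q/\langle\be_q,\be_q\rangle_{PD}$, summed over the critical points $q$. By Theorem \ref{thm:fooo}(3), the value of $\ks_t(\chi)$ at $q$ is $Z(q)$. Lemma \ref{lem:cliff} now shows that
\[
\disc(t)\cdot\big(c_p^2\,\ks_t(\chi)-\det\Hess_xW_p\big)
\]
vanishes at all small critical points, whether degenerate or not. By Lemma \ref{lem:dense} and the freeness of $J$, we get $c^2\,\ks_t(\chi)=\det\Hess_xW$ in $J$. With \eqref{eq:trace} and \eqref{eq:euler} this gives
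\[
\Res\big(c^2\,\ks_t(\chi*_tv)\big)=\tr_{J/\cO}(\ks_t(v))=\int_M\chi*_tv .
\]
Since $\chi$ is invertible over the fraction field, \eqref{eq:family} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply \eqref{eq:family} to $v*_tw$ and set $t=0$. This gives the commutativity of \eqref{diagram}.

For the last assertion, restrict $t$ to degree two. The restriction of $J$ is still reduced by Lemma \ref{lem:dense}, so the restriction of $\disc$ is nonzero. By Theorem \ref{thm:fooo}(5) and Lemma \ref{lem:cliff}, the series $\disc\cdot(c_p^2-1)$ vanishes at all small critical points of the restricted family. Hence $c_p^2=1$ in the restriction of $J_p$. Since $c_p+1$ is a unit, $c_p=1$ there. Now set $t=0$.
\end{proof}

\section{Primitive forms}\label{sec:prim}

\subsection{Quantum $D$-module and Brieskorn lattice}
We write $\partial_a=\partial/\partial t_a$, and use the following formal version of a notion of Hertling \cite{He}.

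\begin{definition}
A \emph{TEP-structure} over $\cO$ is a free $\cO[[z]]$-module $\cH$ of finite rank with the following data.
\begin{enumerate}
\item Commuting operators $\nabla_a,\nabla_{z\partial_z}:\cH\to z^{-1}\cH$, satisfying the Leibniz rule for $\partial_a$ and $z\partial_z$.
\item A flat pairing $K:\cH\times\cH\to\cO[[z]]$, which is nondegenerate modulo $z$, is $\cO[[z]]$-linear in the first variable, and satisfies $K(s,s')(z)=K(s',s)(-z)$.
\end{enumerate}
We denote by $C_a$ and $U$ the $\cO$-linear endomorphisms of $\cH/z\cH$ induced by $z\nabla_a$ and $-z\nabla_{z\partial_z}$.
\end{definition}

The \emph{quantum $D$-module} \cite{Du} is $\cH^A=H^*(M)\otimes\cO[[z]]$ with
\[
\nabla_a=\partial_a+\frac1z\,\ff_a*_t,\qquad
\nabla_{z\partial_z}=z\partial_z-\frac1z\,E*_t+\frac{\deg-n}{2},
\]
and $K(v,w)=\langle v(z),w(-z)\rangle_{PD}$.

Let $\Omega^k$ denote the $k$-forms in $x$ with coefficients in $\Lambda[[t,x]]$. The \emph{Brieskorn lattice} is
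\[
\cH^B=\bigoplus_p\Omega^n[[z]]\big/(z\,d_x+d_xW_p\wedge)\,\Omega^{n-1}[[z]],
\]
with the Gauss--Manin connection
\[
\nabla_a=\partial_a+\frac{\partial_aW}{z},\qquad\nabla_{z\partial_z}=z\partial_z-\frac Wz-\frac n2 .
\]
With Saito's higher residue pairing it is a TEP-structure \cite{Sa2,He,LLS}. We have $\cH^B/z\cH^B=J\,dx$, and $K(f\,dx,g\,dx)\equiv\Res(fg)$ modulo $z$. These facts are usually stated over $\C$. They apply here because $\Lambda\cong\C$ as an abstract field, and because a formal unfolding of an isolated singularity is induced from a polynomial one after a formal change of the variables $x$.

A section $\zeta\in\cH^B$ is a \emph{primitive form} \cite{Sa1,LLS} if the following conditions hold, where $\zeta_a=z\nabla_a\zeta$ and $V=\sum_a\cO\zeta_a$.
\begin{enumerate}
\item[(P1)] The $\zeta_a$ form a basis of $\cH^B$, and $\zeta_0=\zeta$.
\item[(P2)] $K(V,V)\subset\cO$.
\item[(P3)] $\nabla_aV$ and $\nabla_{z\partial_z}V$ are contained in $V+z^{-1}V$.
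\item[(P4)] $(\nabla_{z\partial_z}+\nabla_E)\zeta$ is a constant multiple of $\zeta$.
\end{enumerate}
The associated Frobenius manifold has the product of $J$ and the metric $K(\zeta_a,\zeta_{a'})$.

\subsection{Rigidity}
Over the semisimple locus, the following isomorphism comes from the formal solutions of Dubrovin and Givental \cite{Du,Gi}. The point is that it has no poles. Janda \cite{Ja} made a related comparison with the $A_2$ singularity near a generic point of the discriminant. The theorem is a formal instance of the uniqueness conjectured by David--Hertling \cite[Conjecture 3.5]{DH1}, \cite{DH2}.

\begin{theorem}\label{thm:rigid}
Let $J$ be a finite free $\cO$-algebra which is a product of normal domains. Let $\cH$ and $\cH'$ be TEP-structures with identifications $\cH/z\cH=J=\cH'/z\cH'$ of $\cO$-modules, under which $C_a$, $U$ and the pairings modulo $z$ agree. Suppose that $C_a$ and $U$ are multiplications by elements of $J$, and that the $C_a$ span $J$ over $\cO$. Then there is a unique isomorphism of TEP-structures $\Phi:\cH\to\cH'$ which is the identity modulo $z$.
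\end{theorem}

\begin{proof}
Let $F$ be the fraction field of $\cO$, and let $\KK$ be its algebraic closure. The derivations $\partial_a$ extend uniquely to $\KK$ and to $J_F=J\otimes_\cO F$. We have $J\otimes_\cO\KK=\KK^{\mu}$, where $\mu$ is the rank of $J$. For $g\in J_F$ we write $g_i\in\KK$ for its components. Fix a basis of $J$, and let $M_g$ be the matrix of multiplication by $g$. Trivialize $\cH$ and $\cH'$ by lifting this basis.

\emph{Step 1: the eigenvalues $u_i$ of $U$ are distinct.}
Write
\[
z\nabla_a=z\partial_a+C_a+zA_a^1+z^2A_a^2+\cdots,\qquad\nabla_{z\partial_z}=z\partial_z-U/z+B+O(z).
\]
The coefficient of $z^{-1}$ in $[\nabla_a,\nabla_{z\partial_z}]=0$ is
\[
\partial_aU=C_a+[C_a,B]-[A^1_a,U].
\]
Multiply by $M_g$ and take traces. The commutators drop out, and Lemma \ref{lem:tr} gives $\partial_au_i=(C_a)_i$. If $u_i=u_j$, then $(C_a)_i=(C_a)_j$ for all $a$. The $C_a$ span $J$, so $i=j$.

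\emph{Step 2: existence and uniqueness over $F$.}
We work over $\KK[[z]]$. Since $\operatorname{ad}U$ is invertible on off-diagonal matrices, successive gauge transformations diagonalize $\nabla_{z\partial_z}$. Diagonal gauge transformations then remove the positive powers of $z$. We obtain a basis $s_i$ of $\cH$ with
\[
\nabla_{z\partial_z}s_i=(-u_i/z+\alpha_i)s_i,\qquad\alpha_i\in\KK .
\]
An equation $z\partial_zg=(\lambda/z+\alpha)g$ with $\lambda\neq0$ has no nonzero solution in $\KK((z))$. By flatness it follows that $K(s_i,s_j)=0$ for $i\ne j$, and that each $\nabla_a$ is diagonal.

The series $K(s_i,s_i)$ has nonzero constant term and satisfies $z\partial_zK=2\alpha_iK$. So $\alpha_i=0$ and $K(s_i,s_i)\in\KK$. We rescale so that $K(s_i,s_i)=1$. Write $\nabla_as_i=\beta s_i$. Commutation with $\nabla_{z\partial_z}$ gives $\beta=\partial_au_i/z+\beta_0$ with $\beta_0\in\KK$, and flatness of $K$ gives $\beta_0=0$. Thus
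\[
\nabla_{z\partial_z}s_i=-\frac{u_i}{z}s_i,\qquad\nabla_as_i=\frac{\partial_au_i}{z}s_i,\qquad K(s_i,s_j)=\delta_{ij}.
\]
The same construction gives a basis $s_i'$ of $\cH'$. Modulo $z$, both $s_i$ and $s_i'$ are eigenvectors of $U$ of length one. After changing signs we may assume $s_i'\equiv s_i$. Then $\Phi(s_i)=s_i'$ is an isomorphism of TEP-structures over $\KK$.

Any map which commutes with $\nabla_{z\partial_z}$ is diagonal in these bases, with entries independent of $z$. So $\Phi$ is the only such map which is the identity modulo $z$. Hence $\Phi$ is Galois invariant, and $\Phi=1+\sum_{k\ge1}z^k\Phi_k$ with matrices $\Phi_k$ over $F$.

\emph{Step 3: regularity.}
Call a matrix \emph{regular} if its entries lie in $\cO$. Let $k\ge1$, and suppose that $\Phi_1,\dots,\Phi_{k-1}$ are regular. We show that $\Phi_k$ is regular. After a regular change of the trivialization of $\cH'$, we may assume $\Phi_1=\dots=\Phi_{k-1}=0$. Let $A_a'^{\,j}$ be the connection matrices of $\cH'$.

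The equation $z\nabla'_a\circ\Phi=\Phi\circ z\nabla_a$ gives $A_a'^{\,j}=A_a^j$ for $j<k$, and
\[
[C_a,\Phi_k]=A_a^k-A_a'^{\,k}.
\]
So $[M_g,\Phi_k]$ is regular for every $g\in J$. Put $f=\Phi_k(1)\in J_F$. Then
\[
\Phi_k(g)=gf-[M_g,\Phi_k](1),
\]
so $\Phi_k-M_f$ is regular. After another regular change of trivialization we may assume $\Phi_k=M_f$. Then $A_a'^{\,k}=A_a^k$, and in particular $A_a'^{\,1}=A_a^1$.

The coefficient of $z^{k+1}$ in the same equation is now
\[
\partial_aM_f+[C_a,\Phi_{k+1}]+[A_a^1,M_f]=A_a^{k+1}-A_a'^{\,k+1}.
\]
Multiply by $M_g$ for $g\in J$ and take traces. Both commutators drop out, because $M_g$ commutes with $C_a$ and $M_f$. By Lemma \ref{lem:tr},
\[
\tr_{J_F/F}(g\,\partial_af)\in\cO\qquad\text{for all }g\in J\text{ and all }a .
\]
Lemma \ref{lem:diff} gives $f\in J$. So $\Phi_k$ is regular, and the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
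The algebra $J$ of Section \ref{sec:toric} is a product of power series rings by Lemma \ref{lem:dense}. Identify $\cH^A/z\cH^A$ with $J$ by $\ks_t$. Identify $J$ with $\cH^B/z\cH^B$ by $g\mapsto g\,c\,dx$.

By Theorem \ref{thm:family}, on both sides $C_a$ is multiplication by $\partial_aW$, the operator $U$ is multiplication by $W$, and the pairing modulo $z$ is $(g,g')\mapsto\Res(c^2gg')$. The $\partial_aW$ span $J$. So Theorem \ref{thm:rigid} gives the existence and uniqueness of $\Phi$.

Put $\zeta=\Phi(1)$. Then $\zeta\equiv c\,dx$ modulo $z$. In $\cH^A$ we have $z\nabla_a1=\ff_a$, so $\zeta_a=\Phi(\ff_a)$. This gives (P1). It also gives
\[
K(\zeta_a,\zeta_{a'})=\langle\ff_a,\ff_{a'}\rangle_{PD},
\]
which implies (P2). The formulas for the quantum connection give (P3). They also give $(\nabla_{z\partial_z}+\nabla_E)\zeta=-\frac n2\zeta$, which is (P4). Thus $\zeta$ is a primitive form. Its metric is the Poincar\'e pairing, which is constant in the coordinates $t$, and its product is $*_t$. \qed

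\begin{remark}\label{rem:orb}
The last argument uses only that $\ks_t$ is an algebra isomorphism with $\ks_t(E)=W$. In any such situation the Poincar\'e trace equals $\Res(g\,\cdot\,)$ for a unit $g\in J$. Each square root of $g$ is then the leading term of a primitive form which induces quantum cohomology.

For $\PP^1_{a,b,c}$ with bulk deformation, the ring isomorphism and the Euler identity are proved by Amorim--Cho--Hong--Lau \cite{ACHL}. We do not prove that $g=\pm c^2$ in that case. It would follow from Theorem \ref{thm:C}, applied at each critical point, once Assumption \ref{ass} is established in the presence of orbi-discs.
\end{remark}

\appendix

\section{Derivations and the different}

We keep the notation of the proof of Theorem \ref{thm:rigid}.

\begin{lemma}\label{lem:tr}
For $f,g\in J_F$ we have $\tr(M_g\,\partial_aM_f)=\tr_{J_F/F}(g\,\partial_af)$.
\end{lemma}
\begin{proof}
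Over $\KK$, write $M_f=\sum_if_i\pi_i$ with orthogonal projections $\pi_i$ of rank one. Differentiating $\pi_i^2=\pi_i$ gives
\[
\tr(\pi_j\,\partial_a\pi_i)=2\delta_{ij}\tr(\pi_i\,\partial_a\pi_i).
\]
So all these traces vanish. Hence $\tr(M_g\,\partial_aM_f)=\sum_ig_i\,\partial_af_i$.
\end{proof}

Let $J^\vee=\{h\in J_F\mid\tr_{J_F/F}(hJ)\subset\cO\}$ be the inverse different.

\begin{lemma}\label{lem:diff}
If $f\in J_F$ satisfies $\partial_af\in J^\vee$ for all $a$, then $f\in J$.
\end{lemma}
\begin{proof}
Suppose $f\notin J$. Since $J$ is normal, there is a height one prime $\mathfrak q$ of $J$ with $\ord_{\mathfrak q}f=-m<0$. It lies over a prime $(\varpi)$ of $\cO$. Put $e=\ord_{\mathfrak q}\varpi$. The residue characteristic is zero, so the ramification is tame. Therefore every element of $J^\vee$ has order at least $1-e$ at $\mathfrak q$ \cite[Chapter III, Proposition 13]{Se}.

Lemma \ref{lem:tr} shows that $\partial_aJ\subset J^\vee$. By the quotient rule, $\ord_{\mathfrak q}(\partial_ag)\ge1-e$ for all $g$ in the local ring $J_{\mathfrak q}$.

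Choose $a$ such that $\partial_a\varpi$ vanishes to lower order than $\varpi$ at $t=0$. Then $\partial_a\varpi\notin(\varpi)$. The element $g=f^e\varpi^m$ is a unit of $J_{\mathfrak q}$, and
\[
\frac{\partial_ag}{g}=e\,\frac{\partial_af}{f}+m\,\frac{\partial_a\varpi}{\varpi}.
\]
The left side has order at least $1-e$, and the last term has order exactly $-e$. Hence $\ord_{\mathfrak q}(\partial_af)=-m-e<1-e$. This contradicts $\partial_af\in J^\vee$.
\end{proof}

\end{document}
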